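\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Det{{\rm Det}}
\def\per{{\rm per}\,}
\def\supp{{\rm supp}\,}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\begin{document}

\title{A Short Derivation of the Random Point Field\\
of Bose-Einstein Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Tamura and Ito on the thermodynamic
limit of the particle positions in the canonical ideal Bose gas above the
critical density. In a finite box, the Laplace transform of the positions is
written exactly in terms of a Gaussian field and an independent gamma variable.
The theorem then follows from Chebyshev's inequality and dominated convergence.
No contour integral, saddle point or eigenvalue perturbation is needed.
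\end{abstract}

\section{Introduction}

In \cite{TI}, continuing their study \cite{TI0} of low densities, Tamura and Ito
determined the random point field formed by an ideal Bose gas in the condensed
phase. The aim of this paper is to prove their theorem, under the same
hypotheses, by a much shorter argument.

Place $N$ free bosons in a periodic box of volume $V$ in $\R^d$, $d>2$, at a fixed
temperature, and let $N,V\to\infty$ with $N/V\to\rho$. For $\rho$ above the critical
density $\rho_c$, the theorem says that the positions converge in law, and it gives
the limiting Laplace transform in terms of a Fredholm determinant and a
resolvent. The proof in \cite{TI} starts from a ratio of two contour integrals. Its
ten lemmas control the top eigenvalue and eigenvector of a perturbed heat
operator, two saddle points lying within $O(1/V)$ of poles, and several ratios of
determinants.

Here we need two lemmas for the limit. The first is an identity in finite volume:
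the bosons are distributed like $N$ independent points drawn from the random density
\[
   \frac1T\,\Big|\sqrt{(T-S)/V}+\psi_L(x)\Big|^2,
   \qquad\mbox{conditionally on } T>S.
\]
In this formula $\psi_L$ is a Gaussian field without constant mode, $S$ is its squared
norm, and $T$ is an independent gamma variable of mean $N+1$. The second lemma says
that $S/V\to\rho_c$ and that $\psi_L$ converges locally to a Gaussian field $\psi$.
As $T/V\to\rho>\rho_c$, the conditioning disappears, and the points tend to a Poisson
field with the random intensity $|\sqrt{\rho-\rho_c}+\psi|^2$. One Gaussian integral
produces both the determinant and the resolvent.

Several of the ingredients are known. The description of boson processes by
Gaussian intensities goes back to Macchi \cite{M}; see also \cite{HKPV,ST}.
Eisenbaum \cite{E} showed that the limit field of \cite{TI} is a Cox process, so
Theorem \ref{cox} below is not new. The same Cox process is obtained from a weakly
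interacting grand canonical gas in \cite{DNR}. Heller and Strunz \cite{HS} describe
the canonical ensemble by a Gaussian weight multiplied by
$\|\phi\|^{2N}e^{-\|\phi\|^2}/N!$ and use it for simulation. This is the closest
precursor of our identity; see \cite{CSZ} for the link with the spherical model.
For that model, the absorption of the excess norm by the constant mode is proved
in \cite{Lu,AK}. Our contribution is to take the total squared norm as the
integration variable in place of the constant mode, which turns the theorem of
\cite{TI} into a law of large numbers.

Other related works are \cite{C}, on limits of canonical states on the Weyl algebra,
\cite{AFY}, which realizes the limit field by loops and random interlacements, and
\cite{V}, which proves a limit theorem for such paths on the lattice. None of the
results just mentioned, and no lemma of \cite{TI}, is used in our proofs.

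In \S 2 we construct the limit field, and in \S 3 we state and prove the theorem.
The appendix, on which that proof does not depend, recovers the decomposition of
the limit into two independent fields, in the abstract setting of \cite[\S 2]{TI}.

\section{Gaussian formulation of the random point field}

Let $Q(\R^d)$ be the space of locally finite non-negative integer valued measures
on $\R^d$, with the vague topology. A random point field is a Borel probability
measure $\mu$ on $Q(\R^d)$. Its Laplace transform is
$\int e^{-\langle f,\xi\rangle}\mu(d\xi)$, where $f:\R^d\to[0,\infty)$ is measurable with
compact support. We always write
\[
     u=\sqrt{1-e^{-f}},
\]
and identify a function with the operator of multiplication by it. The norm and
inner product of $L^2(\R^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, the latter being linear in
the second entry.

We use the following textbook facts \cite[Chapters 12 and 16]{Ka}. A random point
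field is determined by its Laplace transform. Random point fields $\mu_n$ converge
weakly to a random point field $\mu$ if their Laplace transforms converge to that of
$\mu$ for all continuous $f$ as above. The Poisson field with locally integrable
intensity $I$ has the Laplace transform $\exp(-\int u^2I\,dx)$.

Fix $d>2$ and $\beta>0$. Put $G=e^{\beta\triangle}$, $K=G(1-G)^{-1}$ and
$\nu(dp)=dp/(2\pi)^d$. The Fourier transformation
$\hat h(p)=\int e^{-ip\cdot x}h(x)\,dx$ is unitary from $L^2(\R^d)$ onto $L^2(\nu)$, and it
turns $K$ into multiplication by
\[
    a(p)=\frac1{e^{\beta|p|^2}-1}\quad(p\ne0).
\]
It is convenient to set $a(0)=0$. The critical density $\rho_c=\int a\,d\nu$ is finite
because $d>2$. Define
\begin{equation}
     K_f=(K^{1/2}u)^*K^{1/2}u .
\label{Kf}
\end{equation}
For any bounded measurable $v$ of compact support, the map
$h\mapsto\sqrt a\,\widehat{vh}$ has the kernel $\sqrt{a(p)}\,e^{-ip\cdot x}v(x)$, which is
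square integrable for $\nu(dp)\,dx$. So $K^{1/2}v$ is everywhere defined and
Hilbert-Schmidt, with
\begin{equation}
     \|K^{1/2}v\|_{HS}^2=\rho_c\|v\|^2 .
\label{HS}
\end{equation}
In particular $K_f$ is a non-negative trace class operator.

A complex random variable is called Gaussian of variance $\kappa$ if it has the density
$(\pi\kappa)^{-1}e^{-|z|^2/\kappa}$, or vanishes when $\kappa=0$. A family is Gaussian if all
its finite complex linear combinations are. The law of such a family is fixed by
the covariances $\E[X\overline Y]$. Hence it is invariant under a common phase
factor, and uncorrelated members are independent.

Let $W$ be complex white noise on $L^2(\nu)$, that is, the linear isometry which sends
an orthonormal basis to independent Gaussian variables of variance $1$. Put
\[
    \psi(x)=W(w_x),\qquad w_x(p)=\sqrt{a(p)}\,e^{ip\cdot x}.
\]
This field is continuous in mean square, so we may take it jointly measurable.
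Since $\E|\psi(x)|^2=\rho_c$, it is almost surely locally square integrable.

\begin{thm}
For $r\geqslant0$, let $\mu_r$ be the law of the point field which, given $\psi$, is Poisson
with intensity $|\sqrt r+\psi|^2$. Then
\begin{equation}
   \int e^{-\langle f,\xi\rangle}\mu_r(d\xi)
   =\E\, e^{-\|u(\sqrt r+\psi)\|^2}
   =\frac{\exp\big(-r(u,[1+K_f]^{-1}u)\big)}{\Det[1+K_f]}.
\label{limit}
\end{equation}
\label{cox}
\end{thm}
{\sl Proof:} The first equality is the Poisson formula averaged over $\psi$.
For $h\in L^2(\R^d)$ we have $uh\in L^1(\R^d)$, and the isometry $W$ commutes with the
integral in $x$. Thus $(h,u\psi)=W\big(\sqrt a\;\overline{\widehat{uh}}\,\big)$.
These variables form a Gaussian family with
\[
   \E\big[(h,u\psi)\overline{(h',u\psi)}\big]=(h,K_fh').
\]
Take an orthonormal basis $\{h_j\}$ of $L^2(\R^d)$ with $K_fh_j=\kappa_jh_j$. Then the
$X_j=(h_j,u\psi)$ are independent Gaussian variables of variances $\kappa_j$. With
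$m_j=\sqrt r\,(h_j,u)$, Parseval's identity and completion of the square give
\[
   \E\, e^{-\|u(\sqrt r+\psi)\|^2}=\prod_j\E\, e^{-|m_j+X_j|^2}
   =\prod_j\frac1{1+\kappa_j}\exp\Big(-\frac{|m_j|^2}{1+\kappa_j}\Big),
\]
which is the last member of (\ref{limit}). \hfill$\Box$

\section{The Thermodynamic Limit}

Let $\Lambda_L=[-L/2,L/2]^d$ and $V=L^d$. The index $k$ runs over $(2\pi/L)\Z^d$. The
functions $\varphi_k(x)=V^{-1/2}e^{ik\cdot x}$ are an orthonormal basis of
$L^2(\Lambda_L)$, and the periodic heat kernel is
\[
   G_L(x,y)=\sum_k g_k\,\varphi_k(x)\overline{\varphi_k(y)},\qquad g_k=e^{-\beta|k|^2}.
\]
In the canonical ensemble, the positions of $N$ free bosons have a density on
$\Lambda_L^N$ proportional to the permanent of $\{G_L(x_i,x_j)\}_{i,j=1}^N$. Let
$\mu^B_{L,N}$ be the law of $\sum_j\delta_{x_j}$ and ${\rm E}^B_{L,N}$ its expectation. We
take $L$ so large that $\supp f\subset\Lambda_L$. Then
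\begin{equation}
\begin{gathered}
   {\rm E}^B_{L,N}\big[e^{-\langle f,\xi\rangle}\big]=Z(f)/Z(0),\\
   Z(f)=\int_{\Lambda_L^N}e^{-\sum_jf(x_j)}\,\per\{G_L(x_i,x_j)\}_{i,j=1}^N
   \,dx_1\cdots dx_N .
\end{gathered}
\label{Z}
\end{equation}
The limit to be taken is
\begin{equation}
    L,N\to\infty,\qquad N/V\to\rho\in(\rho_c,\infty).
\label{tdl}
\end{equation}

The statement involves a condition from \cite{TI} on a non-negative self-adjoint
operator $K$ in $L^2(R;\lambda)$, where $\lambda$ is a Radon measure on a second countable
locally compact Hausdorff space $R$.

\medskip

\noindent{\bf Condition K.} {\sl The operator $K^{1/2}\chi_\Lambda$ is bounded for each
relatively compact Borel set $\Lambda$ with indicator $\chi_\Lambda$, and $K(1+K)^{-1}$ has a
kernel $G(x,y)\geqslant0$ with $\int G(x,y)\lambda(dy)\leqslant1$ for almost every $x$.}

\begin{thm}[{\cite[Theorem 3.1]{TI}}]
{\rm (i)} In $L^2(\R^d)$, the operator $K=G(1-G)^{-1}$ is non-negative, self-adjoint and
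unbounded. Condition K holds, and $K_f$ is of trace class.

{\rm (ii)} In the limit (\ref{tdl}), $\mu^B_{L,N}$ converges weakly to the random point
field $\mu_{\rho-\rho_c}$, whose Laplace transform is
\[
   \frac{\exp\big(-(\rho-\rho_c)(\sqrt{1-e^{-f}},[1+K_f]^{-1}\sqrt{1-e^{-f}})\big)}
   {\Det[1+K_f]} .
\]
\label{main}
\end{thm}

\noindent({\sl Proof of Theorem \ref{main}(i)}) The operator $K$ is unitarily equivalent
to multiplication by $a$, which is non-negative and tends to infinity as $p\to0$.
The kernel of $K(1+K)^{-1}=G$ is $(4\pi\beta)^{-d/2}e^{-|x-y|^2/4\beta}$, which is positive
with integral $1$. The other assertions follow from (\ref{HS}) with $v=\chi_\Lambda$ and
$v=u$. \hfill$\Box$

\bigskip

For part (ii) we build a periodic field from the same white noise $W$. The cubes
$C_k=k+(-\pi/L,\pi/L]^d$ partition $\R^d$, and $\nu(C_k)=1/V$. So the variables
$\zeta_k=\sqrt V\,W(\chi_{C_k})$ are independent and Gaussian of variance $1$. Put
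\[
   \psi_L=\sum_{k\ne0}\sqrt{a(k)}\,\zeta_k\varphi_k,\qquad
   S=\int_{\Lambda_L}|\psi_L|^2dx=\sum_{k\ne0}a(k)|\zeta_k|^2 .
\]
Since $\sum_k\sqrt{a(k)}<\infty$, the first series converges uniformly almost surely.
Let $T$ be independent of $W$, with the density $t^Ne^{-t}/N!$ on $(0,\infty)$, and put
\[
    \Phi=\sqrt{(T-S)_+/V}+\psi_L .
\]
As $\psi_L$ is orthogonal to the constants, we have
\begin{equation}
    \int_{\Lambda_L}\big|\sqrt{s/V}+\psi_L\big|^2dx=s+S\qquad(s\geqslant0).
\label{pyth}
\end{equation}
In particular $\|u\Phi\|^2\leqslant\int_{\Lambda_L}|\Phi|^2dx=T$ on the event $T>S$.

\begin{lem}
For every $N$ and every $L$ with $\supp f\subset\Lambda_L$,
\begin{equation}
   {\rm E}^B_{L,N}\big[e^{-\langle f,\xi\rangle}\big]
   =\E\bigg[\Big(1-\frac{\|u\Phi\|^2}{T}\Big)^N\,\bigg|\;T>S\bigg].
\label{exact}
\end{equation}
\label{rep}
\end{lem}
{\sl Proof:} A Gaussian family satisfies Wick's formula
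$\E\prod_{j=1}^N|X_j|^2=\per\{\E[X_i\overline{X_j}]\}_{i,j=1}^N$. To see this, compare
the coefficients of $s_1\cdots s_Nt_1\cdots t_N$ in
\[
   \E\exp\Big(\sum_j(s_jX_j+t_j\overline{X_j})\Big)
   =\exp\Big(\sum_{i,j}s_it_j\,\E[X_i\overline{X_j}]\Big).
\]
Let $\eta=\sum_{k\ne0}\sqrt{g_k}\,\zeta_k\varphi_k$. The field $\zeta_0/\sqrt V+\eta$ has
covariance $G_L$, so Wick's formula and Tonelli's theorem give
\[
   Z(f)=\E\,H(\zeta_0/\sqrt V+\eta),\qquad\mbox{where}\quad
   H(\phi)=\Big(\int_{\Lambda_L}e^{-f}|\phi|^2dx\Big)^N .
\]
Both $H$ and the law of $\eta$ are invariant under a phase factor, and $\eta$ is
independent of $\zeta_0$. We may therefore replace $\zeta_0$ by $|\zeta_0|$. Since
$|\zeta_0|^2$ has the density $e^{-s}$,
\begin{equation}
   Z(f)=\int_0^\infty e^{-s}\,\E\,H(\sqrt{s/V}+\eta)\,ds .
\label{zero}
\end{equation}

Next we pass from $\eta$ to $\psi_L$. As $S<\infty$ almost surely, $c=1/\E\,e^{-S}$ is
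finite. The weight $e^{-S}=\prod_{k\ne0}e^{-|z_k|^2}$ is a product over the independent
coefficients $z_k=\sqrt{a(k)}\,\zeta_k$ of $\psi_L$. Under the probability measure
$c\,e^{-S}d\P$ these coefficients are therefore still independent, with densities
proportional to
\[
     e^{-|z|^2}\,e^{-|z|^2/a(k)}=e^{-|z|^2/g_k}.
\]
In other words, the law of $\psi_L$ under $c\,e^{-S}d\P$ is the law of $\eta$ under $\P$.
We insert this in (\ref{zero}), use $e^{-f}=1-u^2$ and (\ref{pyth}), and substitute
$t=s+S$:
\begin{align*}
   Z(f)&=c\,\E\int_0^\infty e^{-(s+S)}
         \Big(s+S-\big\|u\big(\sqrt{s/V}+\psi_L\big)\big\|^2\Big)^N ds\\
       &=c\,\E\int_S^\infty t^Ne^{-t}
         \Big(1-\frac1t\big\|u\big(\sqrt{(t-S)/V}+\psi_L\big)\big\|^2\Big)^N dt\\
       &=c\,N!\;\E\Big[\chi_{\{T>S\}}\big(1-\|u\Phi\|^2/T\big)^N\Big].
\end{align*}
For $f=0$ this reads $Z(0)=c\,N!\,\P(T>S)>0$. Now (\ref{Z}) gives (\ref{exact}).
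\hfill$\Box$

\begin{lem}
As $L\to\infty$, we have $\|u(\psi_L-\psi)\|\to0$ and $S/V\to\rho_c$ in mean square.
\label{lln}
\end{lem}
{\sl Proof:} Write $[p]=k$ for $p\in C_k$, so that $|p-[p]|\leqslant\pi\sqrt d/L$. By
definition, $\psi_L(x)$ is the image under $W$ of the step function $p\mapsto w_x([p])$.
We dominate these step functions in the same way as \cite{TI}. If $[p]\ne0$, then
$|[p]|\geqslant2\pi/L$, and so $|p|\leqslant(1+\sqrt d)\,|[p]|$. Since $a(0)=0$ and $a$
decreases with $|p|>0$, both $a([p])$ and $a(p)$ are at most $a(p/(1+\sqrt d))$. This
bound is integrable and independent of $L$. Dominated convergence yields
\begin{gather*}
   \E\|u(\psi_L-\psi)\|^2
   =\iint u(x)^2\,\big|w_x([p])-w_x(p)\big|^2\,\nu(dp)\,dx\longrightarrow0,\\
   \E[S/V]=\int a([p])\,\nu(dp)\longrightarrow\rho_c .
\end{gather*}
The $|\zeta_k|^2$ are independent with variance $1$, and
$a(k)\leqslant1/(\beta|k|^2)\leqslant L^2/(4\pi^2\beta)$ for $k\ne0$. Hence
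\begin{equation}
   {\rm Var}(S/V)=\frac1{V^2}\sum_{k\ne0}a(k)^2
   \leqslant\frac{L^{2-d}}{4\pi^2\beta}\,\E[S/V]\longrightarrow0 .
\tag*{$\Box$}
\end{equation}

\medskip

\noindent({\sl Proof of Theorem \ref{main}(ii)}) All limits of random variables below
are in probability, along (\ref{tdl}). The mean and the variance of $T$ are both
$N+1$, so $T/N\to1$ by Chebyshev's inequality. By Lemma \ref{lln},
\[
     (T-S)/V\longrightarrow\rho-\rho_c>0 .
\]
Thus $\P(T>S)\to1$ and, by the same lemma,
\[
    \frac NT\,\|u\Phi\|^2\longrightarrow Y=\|u(\sqrt{\rho-\rho_c}+\psi)\|^2 .
\]
Since $(1-y/N)^N\to e^{-y}$ uniformly on bounded sets, it follows that
\[
    \chi_{\{T>S\}}\big(1-\|u\Phi\|^2/T\big)^N\longrightarrow e^{-Y}.
\]
The left-hand side lies in $[0,1]$, so its expectation converges too. Lemma
\ref{rep} now gives
\[
    {\rm E}^B_{L,N}\big[e^{-\langle f,\xi\rangle}\big]\longrightarrow\E\,e^{-Y}.
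\]
By Theorem \ref{cox}, the limit is the Laplace transform of $\mu_{\rho-\rho_c}$ and has
the stated form. This holds for every measurable $f\geqslant0$ of compact support, in
particular for continuous $f$, and weak convergence follows. \hfill$\Box$

\appendix

\section{The resolvent factor}

The field $\mu_0$, with Laplace transform $\Det[1+K_f]^{-1}$, is the boson process of
\cite{ST}. By (\ref{limit}), Theorem \ref{main}(i) and the next theorem,
$\mu_{\rho-\rho_c}$ is the convolution of $\mu_0$ with a second random point field, as
stated in \cite{TI}. The proof adapts Sznitman's construction of random
interlacements \cite{Sz}. On $\R^d$, the second field was identified with
interlacements in \cite{AFY}.

\begin{thm}[{\cite[Theorem 2.1]{TI}}]
Let $K$ satisfy Condition K in $L^2(R;\lambda)$, define $K_f$ by (\ref{Kf}), and let
$r>0$. Exactly one random point field on $R$ has the Laplace transform
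$\exp(-r(u,[1+K_f]^{-1}u))$, where the inner product is that of $L^2(R;\lambda)$.
\end{thm}
{\sl Proof:} After a change on a null set, $G(x,y)\lambda(dy)$ has mass at most $1$ for
all $x$. Let $(X_n)$ be the Markov chain with this transition kernel, the missing
mass being sent to a cemetery where all functions vanish. Write $\E_x$ for the
expectation when $X_0=x$.

Fix a compact set $\Lambda$ and put $K_\Lambda=(K^{1/2}\chi_\Lambda)^*K^{1/2}\chi_\Lambda$. The
spectral theorem and the identity $\sum_{n\geqslant0}(t/(1+t))^n=1+t$ give
$\sum_{n\geqslant0}(h,G^nh)=(h,(1+K_\Lambda)h)$ for $h\in L^2(\Lambda)$. By polarization, for
non-negative $h\in L^2(\Lambda)$,
\begin{equation}
    (1+K_\Lambda)h(x)=\sum_{n\geqslant0}\E_x\,h(X_n)\qquad\mbox{for a.e. }x\in\Lambda .
\label{green}
\end{equation}
The choice $h=\chi_\Lambda$ shows that, from almost every $x\in\Lambda$, the chain almost
surely visits $\Lambda$ only finitely often.

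For measurable $f:R\to[0,\infty]$ vanishing outside $\Lambda$, put
\[
   F_n=\exp\Big(-\sum_{j\geqslant n}f(X_j)\Big),\qquad
   v_f(x)=\E_xF_1,\qquad q_f=u^2v_f .
\]
The Markov property gives $\E_x\,q_f(X_n)=\E_x[F_{n+1}-F_n]$, and $F_n=1$ after the last
visit to $\Lambda$. So the sum (\ref{green}) telescopes:
\begin{equation}
   (1+K_\Lambda)q_f(x)=\E_x[1-F_0]=1-e^{-f(x)}v_f(x)\qquad\mbox{for a.e. }x\in\Lambda .
\label{tele}
\end{equation}
Subtracting $q_f$, we get $K_\Lambda q_f=1-v_f$ on $\Lambda$. Since $K_f=uK_\Lambda u$, this
implies $(1+K_f)(uv_f)=u$. Let $q$ denote $q_f$ in the special case $f=\infty$ on $\Lambda$.
Then (\ref{tele}) reads $(1+K_\Lambda)q=\chi_\Lambda$. Hence, for general $f$,
\[
   (u,[1+K_f]^{-1}u)=(\chi_\Lambda,q_f)=(q,(1+K_\Lambda)q_f)
   =\int_\Lambda q(x)\,\E_x[1-F_0]\,\lambda(dx).
\]

Now take a Poisson field on $\Lambda$ with the finite intensity measure $rq\,d\lambda$. Start
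an independent copy of the chain at each of its points, and record all visits to
$\Lambda$, including those at time $0$. This is a finite point field. By the Poisson
formula and the last display, its Laplace transform is
$\exp(-r(u,[1+K_f]^{-1}u))$ for all $f$ vanishing outside $\Lambda$. That expression does
not involve $\Lambda$, so the laws obtained for different $\Lambda$ are consistent under
restriction. Kolmogorov's extension theorem, applied along increasing compact sets
whose interiors cover $R$, gives the required field. It is unique because the
Laplace transform determines it. \hfill$\Box$

\end{document}
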